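\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand*\R{\mathbb{R}}
\newcommand*\D{\mathrm{d}}
\newcommand*\Lw{\mathcal{L}}
\newcommand*\Ww{\mathcal{W}}
\newcommand*\Wh{\mathring{\mathcal{W}}}
\newcommand*\En{\mathfrak{E}}
\newcommand*\Fn{\mathfrak{F}}
\newcommand*\Nn{\mathfrak{N}}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs of global GNS inequalities and their application]
{Short proofs of the global Gagliardo-Nirenberg-Sobolev inequalities
and of their application to a semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbrescia and Wong proved weighted Gagliardo-Nirenberg-Sobolev inequalities
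on hyperboloids, and used them to close an energy hierarchy, with logarithmic
losses, for a semilinear wave equation in two space dimensions. We give short
proofs of both results. The borderline and non-borderline inequalities come
from a single computation. For the nonlinear theorem we use that the
nonlinearity is supported on a set of small measure, an idea of Anderson and
Zbarsky. This gains a power of decay, so that one estimate handles all of the
energies at once. It also removes the logarithms from the conclusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The global Gagliardo-Nirenberg-Sobolev (GNS) inequalities of Abbrescia and
Wong \cite{AW} grew out of their work \cite{Planewaves} on travelling waves
for the membrane equation. A model for perturbations of such a wave is
\begin{equation}\label{eq:model}
 \Box\phi=\Upsilon(t-x^1)\,(\partial_t\phi+\partial_{x^1}\phi)^2,
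 \qquad \Upsilon\in C_0^\infty(\R).
\end{equation}
On the hyperboloid $t^2-|x|^2=\tau^2$, each Lorentz boost that falls on
$\Upsilon$ may cost a factor of $\tau$, so the higher energies must be allowed
to grow. The paper \cite{AW} culminates in its Theorem~4.8, which closes the
resulting bootstrap in dimension $d=2$ with logarithmic growth of the
first-order energies. (We use the numbering of the arXiv version.) Our purpose
is to give a simpler proof of this theorem, together with the inequalities on
which it rests.

The difficulty is easy to locate. The worst contribution to the rate of change
of the $k$th energy has the form $\tau^{k-2}\|fg\|_{L^2(S_\tau,\mu)}$, where
$f$ and $g$ are low-order derivatives of $\phi$, the set $S_\tau$ carries the
nonlinearity, and $\D\mu=t^{-2}\D x$. In \cite{AW} the product is estimated
over the whole hyperboloid by an inequality of Ladyzhenskaya type,
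\[
 \|fg\|_{L^2(\mu)}\lesssim
 \|f\|_{L^2(\mu)}^{1/2}\|f\|_{H^1}^{1/2}\,
 \|g\|_{L^2(\mu)}^{1/2}\|g\|_{H^1}^{1/2},
\]
where $H^1$ is defined using the boosts. At $k=1$ this leaves the
non-integrable factor $\tau^{-1}$. Every half power and every logarithm then
matters, and the proof uses four nonlinear estimates and six separate cases.

However, $\mu(S_\tau)\lesssim\tau^{-1}$. H\"older's inequality and the
embedding $H^1\subset L^{12}(\mu)$ therefore give
\begin{equation}\label{eq:idea}
 \|fg\|_{L^2(S_\tau,\mu)}\lesssim\tau^{-1/3}\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
With a power of $\tau$ to spare, no term is borderline. We need not
interpolate between energies, count logarithms, or treat the two unknowns of
the prolonged system separately. One estimate (Proposition~\ref{prop:main})
and one integration prove the theorem, in a stronger form in which the
first-order energies stay bounded (Theorem~\ref{thm:main}).

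The idea that a plane wave meets a localized perturbation in a small volume is
due to Anderson and Zbarsky \cite[Section~6]{AZ}. They used it on flat time
slices, for systems in $d=3$ satisfying the null condition. What we add is
that its hyperboloidal counterpart removes the borderline analysis from
\cite{AW}. The prolonged system and the bounds on the derivatives of
$\Upsilon$ come from \cite{Planewaves,AW}, and are derived again below. For
the quasilinear problem in $d=2$, which we do not consider, see Liu and Zhou
\cite{LZ}.

For the inequalities themselves the saving is more modest. In the coordinates
$x$ they are Euclidean inequalities with an arbitrary weight, and both
interpolation results of \cite{AW} are cases of one statement
(Theorem~\ref{thm:GNS}). Its proof is the classical device of applying the
$L^1$ Sobolev inequality to a power of $|u|$, as in \cite{Nirenberg}, with a
weight and its reciprocal inserted as in \cite[Proposition~2.4]{AW}. No result
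of \cite{Planewaves,AW,AZ} is assumed anywhere in this paper.

\section{The global GNS inequalities}

Let $d\geq2$. We parametrize
$\Sigma_\tau=\{t^2-|x|^2=\tau^2,\ t>0\}\subset\R^{1+d}$ by $x\in\R^d$, and
write $\nabla$ for the Euclidean gradient in this parametrization. On
$\Sigma_\tau$ the coordinate $t$ equals $w=\sqrt{\tau^2+|x|^2}$, and
$|\nabla w|\leq1$. The induced volume form is $\dvol=\tau w^{-1}\D x$. The
boosts $L_i=x^i\partial_t+t\partial_{x^i}$ are tangent to $\Sigma_\tau$ and
act there as $w\nabla_i$. The norms of \cite{AW} are
\[
 \|u\|_{\Lw^p_\gamma}=\Bigl(\int_{\Sigma_\tau}w^\gamma|u|^p\dvol\Bigr)^{1/p},
 \qquad
 \|u\|_{\Wh^{1,p}_\gamma}=\sum_i\|L_iu\|_{\Lw^p_\gamma},
\]
and $\|u\|_{\Ww^{1,p}_\gamma}$ is the sum of these two. With $\|\cdot\|_p$ the
norm of $L^p(\R^d,\D x)$, we have
\begin{equation}\label{eq:dict}
 \|u\|_{\Lw^p_{1+ap}}=\tau^{1/p}\|w^au\|_p,\qquad
 \|u\|_{\Wh^{1,p}_{1-p+ap}}\approx\tau^{1/p}\|w^a\nabla u\|_p .
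\end{equation}
Put $1^*=d/(d-1)$. As in \cite{AW}, the starting point is the inequality of
Gagliardo \cite{Gagliardo} and Nirenberg \cite{Nirenberg}: for compactly
supported Lipschitz functions $h$ on $\R^d$,
\begin{equation}\label{eq:L1}
 \|h\|_{1^*}\leq\|\nabla h\|_1.
\end{equation}

\begin{thm}[Global GNS inequality]\label{thm:GNS}
Let $p,q\in[1,\infty)$, $\eta\geq0$ and $1^*(1+\eta)\leq m<\infty$ satisfy
\begin{equation}\label{eq:scaling}
 \frac{1+\eta}{m}=\frac\eta q+\frac1p-\frac1d .
\end{equation}
Given $\theta\in[0,1]$, set $\frac1r=\frac\theta q+\frac{1-\theta}m$ and
$\lambda=\frac{1-\theta}{1+\eta}$. Then for $\alpha,\beta\in\R$ and
$u\in C_0^\infty(\Sigma_\tau)$,
\begin{equation}\label{eq:GNS}
 \tau^{\lambda/d}\|u\|_{\Lw^r_{1+(\alpha+\theta\beta)r}}\lesssim
 \|u\|_{\Lw^q_{1+(\alpha+\beta)q}}^{1-\lambda}\,
 \|u\|_{\Ww^{1,p}_{1-p+(\alpha-\eta\beta)p}}^{\lambda},
\end{equation}
with a constant independent of $\tau$ and $u$. When $\alpha=0$, the norm
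$\Ww^{1,p}$ may be replaced by $\Wh^{1,p}$.
\end{thm}

\begin{proof}
Let $W=w^\beta$ and $s=m/1^*\geq1+\eta$. By \eqref{eq:L1} for $h=|u|^s$,
\[
 \|u\|_m^s\leq s\int|u|^{s-1-\eta}\,|Wu|^\eta\,|W^{-\eta}\nabla u|\,\D x
 \leq s\,\|u\|_m^{s-1-\eta}\|Wu\|_q^\eta\,\|W^{-\eta}\nabla u\|_p ;
\]
H\"older's inequality applies because \eqref{eq:scaling} says that
$\frac{s-1-\eta}m+\frac\eta q+\frac1p=1$. Cancel the common factor, and use
H\"older's inequality once more:
\[
 \|W^\theta u\|_r\leq\|Wu\|_q^\theta\,\|u\|_m^{1-\theta}
 \leq s^\lambda\,\|Wu\|_q^{1-\lambda}\,\|W^{-\eta}\nabla u\|_p^\lambda .
\]
Since $\frac1r+\frac\lambda d=\frac{1-\lambda}q+\frac\lambda p$, this is, by
\eqref{eq:dict}, the claim for $\alpha=0$. For general $\alpha$ apply it to
$w^\alpha u$, noting that
$|L_i(w^\alpha u)|\leq w^\alpha(|L_iu|+|\alpha||u|)$.
\end{proof}

Two choices of parameters give the inequalities of \cite[Section~2]{AW}.
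\begin{itemize}
\item \emph{The non-borderline case $p<d$.} Take $\eta=0$ and $m=dp/(d-p)$, so
that $\lambda=1-\theta$, and replace $\beta$ by $\beta-\alpha$. This gives
both inequalities of \cite[Proposition~2.3]{AW}. The choice $\theta=0$ gives
the endpoint embeddings (GNS\textsubscript{p}) and (GNAWS\textsubscript{p}),
whose higher-order version follows by iteration.
\item \emph{The borderline case $p=d$.} Given $1\leq q\leq r<\infty$, take
$m=r+1^*$ and $\eta=q/(m-q)$. The condition $m\geq1^*(1+\eta)$ is exactly
$r\geq q$. We have $\theta r=1^*\eta$ and $\lambda=(r-q)/r$, and the last
weight in \eqref{eq:GNS} equals $(1-d)(1+\beta\theta r)+\alpha d$. This gives
\cite[Proposition~2.4]{AW} when $\alpha=0$, and its corollary
(GNAWS\textsubscript{pdr}) in general.
\end{itemize}

\section{Linear estimates}

The wave and Klein-Gordon estimates listed in \cite[Section~3]{AW} are
obtained there by specializing the inequalities above, and we do not repeat
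the list. We record only what the nonlinear theorem needs.

From now on $d=2$ and $\D\mu=w^{-2}\D x$. For a string $I=(i_1,\dots,i_k)$ we
write $|I|=k$ and $L^I=L_{i_1}\cdots L_{i_k}$. On $\Sigma_\tau$ we use the
norms
\[
 \|u\|=\|u\|_{L^2(\mu)},\qquad \|u\|_{H^k}=\sum_{|I|\leq k}\|L^Iu\| .
\]
All functions in this section are smooth, with compact support in
$\{\tau_0\leq\tau\leq\tau_1\}$ for the values of $\tau$ under consideration.
Implicit constants do not depend on $\tau$.

\subsection{Two embeddings}
The second inequality below is the global Sobolev inequality of
\cite{Klainerman,LM,Wong}; we include its short proof.

\begin{lem}\label{lem:sob}
We have $\|u\|_{L^{12}(\mu)}\lesssim\|u\|_{H^1}$ and
$\|u\|_{L^\infty}\lesssim\|u\|_{H^2}$.
\end{lem}

\begin{proof}
In Theorem~\ref{thm:GNS} take $p=q=2$, $m=12$, $\eta=\frac15$, $\theta=0$,
$\alpha=-\frac16$ and $\beta=-\frac56$. All three weights equal $-1$. Since
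$\|u\|_{\Lw^r_{-1}}=\tau^{1/r}\|u\|_{L^r(\mu)}$, the powers of $\tau$ cancel,
and we get the first inequality.

For the second, fix $x_0$ and let $U(z)=u(x_0+w(x_0)z)$ for $|z|<\frac12$. At
the points involved $w\approx w(x_0)$, so that $\D\mu\approx\D z$. As
$w\nabla_i=L_i$ and $w^2\nabla_i\nabla_j=L_iL_j-(\nabla_iw)L_j$, the Euclidean
$H^2$ norm of $U$ is $\lesssim\|u\|_{H^2}$. That norm controls $|U(0)|$ by the
Sobolev embedding on a disc.
\end{proof}

\subsection{The energy}
We take $\Box=\partial_t^2-\Delta$; the opposite convention only changes the
sign of $\Upsilon$. Integrate
$2u_t\Box u=\partial_t(u_t^2+\sum u_{x^i}^2)-2\sum\partial_{x^i}(u_tu_{x^i})$
between two hyperboloids, using $\D t\,\D x=(\tau/t)\,\D\tau\,\D x$. This
gives the usual identity
\begin{equation}\label{eq:energy}
 \frac{\D}{\D\tau}\mathcal E_\tau[u]
 =2\int_{\Sigma_\tau}(\tau u_t)(t\,\Box u)\,\D\mu,
 \qquad
 \mathcal E_\tau[u]=\sum_i\|L_iu\|^2+\tau^2\|u_t\|^2 .
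\end{equation}

Since $[L_i,\partial_t]=-\partial_{x^i}$ and
$[L_i,\partial_{x^j}]=-\delta_{ij}\partial_t$, the commutator
$[L^I,\partial_t]$ is a constant-coefficient combination of the operators
$\partial_tL^J$ and $\partial_{x^i}L^J$ with $|J|<|I|$. Also
$\tau|\partial_{x^i}u|\leq|L_iu|+\tau|u_t|$, by the definition of $L_i$.
Induction on $k$ therefore gives
\begin{equation}\label{eq:coercive}
 \sum_i\|L_iu\|_{H^k}+\tau\|u_t\|_{H^k}
 \approx\sum_{|I|\leq k}\mathcal E_\tau[L^Iu]^{1/2}.
\end{equation}

\section{The nonlinear application}

Let $\phi$ be a smooth solution of \eqref{eq:model} in $d=2$, with data in
$C_0^\infty(B(0,1))$ at $t=2$, which exists up to $\Sigma_T$ for some $T>2$.
By finite speed of propagation it is supported in $\{|x|\leq t-1\}$. Fix an
integer $\kappa\geq2$. In this section $\tau\in[2,T]$, implicit constants
depend only on $\kappa$ and $\Upsilon$, and $a_+=\max(a,0)$.

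Put $v=t-x^1$, $\psi=L_1\phi$ and $N=\partial_t+\partial_{x^1}$. The boosts
commute with $\Box$, and
\[
 tN=L_1+v\partial_t,\qquad [L_1,N]=-N,\qquad L_1v=-v .
\]
We thus obtain the prolonged system
\begin{align*}
 t^2\Box\phi&=\Upsilon\cdot(\psi+v\phi_t)^2,\\
 t^2\Box\psi&=-(v\Upsilon'+2\Upsilon)(\psi+v\phi_t)^2
   +2\Upsilon\cdot(\psi+v\phi_t)(L_1\psi+v\psi_t).
\end{align*}
We retain only that $\Box\phi$ and $\Box\psi$ are finite sums of terms
\begin{equation}\label{eq:terms}
 t^{-2}\chi(v)\,fg,\qquad f\in\{\psi,\phi_t\},\quad
 g\in\{\psi,\phi_t,\psi_t,L_1\psi\},
\end{equation}
where each $\chi$ is smooth, determined by $\Upsilon$, and supported in
$\supp\Upsilon$.

\subsection{The energy estimates}
Define
\begin{gather}
 \En_k(\tau)^2=\sum_{|I|\leq k}\mathcal E_\tau[L^I\phi],\qquad
 \Fn_k(\tau)^2=\mathcal E_\tau[\phi]+\sum_{|I|\leq k}\mathcal E_\tau[L^I\psi],
 \label{eq:EF}\\
 \Nn_k(\tau)=\sum_{|I|\leq k}
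 \bigl(\|t\,L^I\Box\phi\|+\|t\,L^I\Box\psi\|\bigr).\notag
\end{gather}
By \eqref{eq:energy} and Cauchy-Schwarz, $(\En_k^2)'\leq2\En_k\Nn_k$ and
$(\Fn_k^2)'\leq2\Fn_k\Nn_k$. Hence
\begin{equation}\label{eq:increment}
 \En_k(\tau)-\En_k(2),\ \ \Fn_k(\tau)-\Fn_k(2)\
 \leq\ \int_2^\tau\Nn_k(\sigma)\,\D\sigma .
\end{equation}
By \eqref{eq:coercive} and $\|\psi\|\leq\En_0$, we also have
\begin{equation}\label{eq:control}
 \|\psi\|_{H^{k+1}}+\tau\|\phi_t\|_{H^k}+\tau\|\psi_t\|_{H^k}
 \lesssim\En_k+\Fn_k .
\end{equation}

\subsection{The nonlinear estimate}
Choose $R\geq1$ with $\supp\Upsilon\subset[-R,R]$. On $\Sigma_\tau$, the terms
\eqref{eq:terms} and all their derivatives vanish outside
\[
 S_\tau=\Sigma_\tau\cap\{|x|\leq t-1,\ v\leq R\}.
\]

\begin{lem}\label{lem:strip}
We have $\mu(S_\tau)\lesssim\tau^{-1}$. Moreover, for $|K|\leq\kappa$,
\[
 \bigl|t\,L^K\bigl(t^{-2}\chi(v)\bigr)\bigr|\lesssim\tau^{|K|-2}
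 \quad\text{on }S_\tau .
\]
\end{lem}

\begin{proof}
On $S_\tau$ we have
\[
 t\leq(t-|x|)(t+|x|)=\tau^2,\qquad \tau^2+v^2+(x^2)^2=2vt\leq2Rt .
\]
Thus $t\approx\tau^2$, $|x^1|\leq\tau^2$ and $|x^2|\lesssim\tau$. So $S_\tau$
lies over a rectangle of area $\lesssim\tau^3$, while the density of $\mu$ on
$S_\tau$ is $\approx\tau^{-4}$. This proves the first claim.

A boost sends each of $t,x^1,x^2$ to another of them or to zero. Hence
$|L^Kt|\leq t$, and so $|L^Kt^{-2}|\lesssim t^{-2}$. For the same reason
$|L^Kv|\leq2t\leq2\tau^2$. Together with $L_1v=-v$ and $L_2v=x^2$, this shows
that $|L^Kv|\lesssim\tau^{|K|}$ on $S_\tau$ for all $|K|\geq1$. The chain rule
gives $|L^K\chi(v)|\lesssim\tau^{|K|}$, and the second claim follows from the
Leibniz rule and $t^{-1}\lesssim\tau^{-2}$.
\end{proof}

Since $\frac12=\frac13+\frac1{12}+\frac1{12}$, H\"older's inequality and
Lemmas~\ref{lem:sob} and~\ref{lem:strip} now prove \eqref{eq:idea} for all
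$f,g\in C_0^\infty(\Sigma_\tau)$:
\[
 \|fg\|_{L^2(S_\tau,\mu)}
 \leq\mu(S_\tau)^{1/3}\|f\|_{L^{12}(\mu)}\|g\|_{L^{12}(\mu)}
 \lesssim\tau^{-1/3}\|f\|_{H^1}\|g\|_{H^1}.
\]

\begin{prop}\label{prop:main}
Suppose that, at a given $\tau$, we have $\En_k+\Fn_k\leq M\tau^{(k-1)_+}$ for
all $0\leq k\leq\kappa$. Then
\[
 \Nn_k(\tau)\lesssim M^2\tau^{k-7/3},\qquad 0\leq k\leq\kappa .
\]
\end{prop}

\begin{proof}
Let $f,g$ be as in \eqref{eq:terms}. By \eqref{eq:control},
\[
 \|f\|_{H^j}\lesssim M\tau^{(j-2)_+},\qquad
 \|g\|_{H^j}\lesssim M\tau^{(j-1)_+},\qquad 0\leq j\leq\kappa .
\]
We claim that, for $|I|+|J|\leq\kappa$,
\begin{equation}\label{eq:product}
 \|L^If\cdot L^Jg\|_{L^2(S_\tau,\mu)}\lesssim M^2\tau^{|I|+|J|-1/3}.
\end{equation}
If $|I|,|J|<\kappa$, this follows from \eqref{eq:idea}, because
$\|L^If\|_{H^1}\lesssim M\tau^{|I|}$ and $\|L^Jg\|_{H^1}\lesssim M\tau^{|J|}$.
Otherwise one factor carries all $\kappa$ derivatives, and we put the other in
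$L^\infty$. By Lemma~\ref{lem:sob}, and since $\kappa\geq2$, the left side of
\eqref{eq:product} is then
\[
 \lesssim\|f\|_{H^2}\|g\|_{H^\kappa}+\|f\|_{H^\kappa}\|g\|_{H^2}
 \lesssim M^2\tau^{\kappa-1}.
\]
This proves \eqref{eq:product}. The Leibniz rule and Lemma~\ref{lem:strip} now
give
\[
 \Nn_k\lesssim\sum_{f,g}\ \sum_{|I|+|J|+|K|\leq k}
 \tau^{|K|-2}\,\|L^If\cdot L^Jg\|_{L^2(S_\tau,\mu)}
 \lesssim M^2\tau^{k-7/3}.\qedhere
\]
\end{proof}

\subsection{The bootstrap}
The growth rates in \cite[Theorem~4.8]{AW} are
\begin{gather*}
 a_0=b_0=1,\qquad a_1=\ln\tau,\qquad b_1=(\ln\tau)^2,\\
 a_k=\tau^{k-1},\qquad b_k=\tau^{k-1}\ln\tau\qquad(k\geq2).
\end{gather*}
That theorem is the implication from \eqref{eq:BA} to \eqref{eq:improved}
below.

\begin{thm}[$d=2$ bootstrap]\label{thm:main}
Let $\kappa\geq2$. Suppose that $\En_\kappa(2),\Fn_\kappa(2)\leq\epsilon$, and
that
\begin{equation}\label{eq:BA}
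 \En_k(\tau)\leq\delta\,a_k(\tau),\qquad\Fn_k(\tau)\leq\delta\,b_k(\tau)
\end{equation}
for $0\leq k\leq\kappa$ and $\tau\in[2,T]$. Then, for the same $k$ and $\tau$,
\begin{equation}\label{eq:improved}
 \En_k(\tau)\leq\epsilon+C\delta^{3/2}a_k(\tau),\qquad
 \Fn_k(\tau)\leq\epsilon+C\delta^{3/2}b_k(\tau),
\end{equation}
with $C$ depending only on $\kappa$ and $\Upsilon$. In addition,
\begin{equation}\label{eq:strong}
 \En_k(\tau),\ \Fn_k(\tau)\leq\epsilon+C\delta^2\tau^{(k-5/4)_+}.
\end{equation}
\end{thm}

\begin{proof}
We bound the logarithms in \eqref{eq:BA} crudely, using
$a_k+b_k\lesssim\tau^{(k-1)_++1/24}$. Proposition~\ref{prop:main} then applies
with $M\lesssim\delta\tau^{1/24}$ and gives
$\Nn_k(\tau)\lesssim\delta^2\tau^{k-9/4}$. Inserting this in
\eqref{eq:increment} proves \eqref{eq:strong}.

If $\delta\leq1$, then \eqref{eq:strong} implies \eqref{eq:improved}, since
$\tau^{(k-5/4)_+}\lesssim\min(a_k,b_k)$ for $\tau\geq2$. If $\delta>1$, then
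\eqref{eq:improved} is already contained in \eqref{eq:BA}.
\end{proof}

\begin{rmk}[The resulting hierarchy]
Take $\delta=5\epsilon$, with $\epsilon>0$ so small that $25C\epsilon\leq1$.
Since $5(\ln2)^2>2$, the assumptions \eqref{eq:BA} hold strictly at $\tau=2$
and are strictly improved by \eqref{eq:strong}. By continuity,
$\En_k,\Fn_k\leq2\epsilon\tau^{(k-5/4)_+}$ for as long as the solution exists.
In particular the first-order energies are bounded. We do not claim that the
rates for $k\geq2$ are sharp.
\end{rmk}

\begin{rmk}[Normalization of the energies]
In \cite{AW} the energies are introduced as the sums of norms
\[
 \tilde\En_k=\sum_i\|L_i\phi\|_{H^k}+\tau\|\phi_t\|_{H^k},\qquad
 \tilde\Fn_k=\|\psi\|_{H^{k+1}}+\tau\|\psi_t\|_{H^k},
\]
and are identified with \eqref{eq:EF} when the energy identity is applied. By
\eqref{eq:coercive} we have $\tilde\En_k\approx\En_k$ and
$\tilde\Fn_k+\tilde\En_0\approx\Fn_k$. So Theorem~\ref{thm:main} holds for
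these sums too, with the $\epsilon$ in its conclusions multiplied by a
constant depending only on $\kappa$. The same constant is implicit in the
energy estimates of \cite{AW}, because it is \eqref{eq:EF}, and not the sums
of norms, that is conserved when $\Upsilon=0$.
\end{rmk}

\begin{rmk}[The other two bootstrap theorems]
The same argument proves the two theorems that \cite{AW} obtains from
Morrey-type inequalities. For \cite[Theorem~4.6]{AW}, whose rates are $1$ for
$k=0$ and $\tau^{k-1+\gamma}$ for $k\geq1$, with $0<\gamma<\frac13$, take
$M=2\delta\tau^\gamma$. Then $\Nn_k\lesssim\delta^2\tau^{k-2+\gamma}$, which
integrates to those rates.

For \cite[Theorem~4.4]{AW}, where $d=3$, keep $\D\mu=w^{-2}\D x$.
Theorem~\ref{thm:GNS} with $\eta=\theta=\alpha=0$ and $p=2$ gives
$\|u\|_6\lesssim\|u\|_{H^1}$, and the rescaling in Lemma~\ref{lem:sob} gives
$w^{1/2}|u|\lesssim\|u\|_{H^2}$. The set $S_\tau$ now lies over a box of
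volume $\lesssim\tau^4$, so \eqref{eq:idea} holds with the factor
$\tau^{-2}(\tau^4)^{1/6}=\tau^{-4/3}$. Both cases of \eqref{eq:product}
therefore gain a further $\tau^{-1}$. With $M=2\delta$ we obtain
$\Nn_k\lesssim\delta^2\tau^{k-10/3}$, which is better than the bound
$\delta^2\tau^{k-3}$ needed there.
\end{rmk}

\begin{thebibliography}{Won17}

\bibitem[AW20]{Planewaves}
L.~Abbrescia and W.~W.~Y. Wong,
\emph{Global nearly-plane-symmetric solutions to the membrane equation},
Forum Math. Pi \textbf{8} (2020), e13; arXiv:1903.03553.

\bibitem[AW21]{AW}
L.~Abbrescia and W.~W.~Y. Wong,
\emph{Global versions of the Gagliardo-Nirenberg-Sobolev inequality and
applications to wave and Klein-Gordon equations},
Trans. Amer. Math. Soc. \textbf{374} (2021), 773--802; arXiv:1903.12129.

\bibitem[AZ20]{AZ}
J.~Anderson and S.~Zbarsky,
\emph{Stability and instability of traveling wave solutions to nonlinear wave
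equations}, arXiv:2008.05006 (2020).

\bibitem[Gag58]{Gagliardo}
E.~Gagliardo,
\emph{Propriet\`a di alcune classi di funzioni in pi\`u variabili},
Ricerche Mat. \textbf{7} (1958), 102--137.

\bibitem[Kla85]{Klainerman}
S.~Klainerman,
\emph{Global existence of small amplitude solutions to nonlinear Klein-Gordon
equations in four space-time dimensions},
Comm. Pure Appl. Math. \textbf{38} (1985), 631--641.

\bibitem[LM14]{LM}
P.~G. LeFloch and Y.~Ma,
\emph{The hyperboloidal foliation method}, World Scientific, 2014.

\bibitem[LZ19]{LZ}
J.~Liu and Y.~Zhou,
\emph{Uniqueness and stability of traveling waves to the time-like extremal
hypersurface in Minkowski space}, arXiv:1903.04129 (2019).

\bibitem[Nir59]{Nirenberg}
L.~Nirenberg,
\emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem[Won17]{Wong}
W.~W.~Y. Wong,
\emph{Small data global existence and decay for two dimensional wave maps},
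arXiv:1712.07684 (2017).

\end{thebibliography}

\end{document}
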